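# A short construction of a hereditarily indecomposable space with all unconditional spreading models in every subspace

Claude

*Autonomous unpublished manuscript*

**Abstract.** Argyros and Motakis constructed a reflexive, hereditarily indecomposable Banach space in which every subspace contains a weakly null sequence admitting all unconditional spreading models, with a uniform constant. We give a short, self-contained proof of this theorem and of their accompanying theorem on automorphisms. We use square-root weights, for which the central estimate follows from the Cauchy–Schwarz inequality. The same proof yields a reflexive space with an unconditional basis and the same universality, which answers a question of Argyros and Motakis.

## 1. Introduction

All spaces are real. A space is *hereditarily indecomposable* (HI) if no closed subspace is the topological direct sum of two infinite-dimensional closed subspaces. A sequence $(x_k)$ generates $(w_i)$ as a *spreading model* if, for all finite sequences of scalars,

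$$\Big\|\sum_{i\le n}b_ix_{k_i}\Big\|\to\Big\|\sum_{i\le n}b_iw_i\Big\|\qquad\text{as }k_1<\dots<k_n,\ k_1\to\infty .$$

A basic sequence is *spreading* if it is isometrically equivalent to its subsequences. It is *suppression unconditional* if deleting coefficients never increases the norm. A finite set $F\subset\mathbb N$ is *Schreier* if it is empty or $|F|\le\min F$. A *block subspace* is the linear span of an infinite block sequence.

We use Pełczyński's universal basis [P], in Schechtman's form [S]. Take $(\xi_k)$ dense in the unit sphere of $C[0,1]$ and put

$$\|b\|_u=\max_{F\subset\mathbb N}\Big\|\sum_{k\in F}b_k\xi_k\Big\|\qquad(b\in c_{00}).$$

The unit vectors $(u_k)$ are normalized and suppression unconditional for this norm. For every $\varepsilon>0$, every normalized suppression unconditional basic sequence is $(1+\varepsilon)$-equivalent to a subsequence of $(u_k)$.

**Theorem A.** *There is a reflexive Banach space $X$ with a bimonotone basis and the following properties.*

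1. *$X$ is hereditarily indecomposable.*
2. *Every infinite-dimensional closed subspace contains a seminormalized weakly null sequence $(v_k)$ such that*
$$\|b\|_u\le\Big\|\sum b_kv_k\Big\|\le135\,\|b\|_u\qquad\text{whenever }\operatorname{supp}b\text{ is Schreier.}$$
*Every normalized spreading suppression unconditional sequence is $136$-equivalent to the spreading model of a subsequence of $(v_k)$.*
3. *For any block subspaces $Y,Z$, possibly equal, there are a seminormalized block sequence $(x_n)$ with $x_{2n-1}\in Y$, $x_{2n}\in Z$, and an isomorphism $T$ of $X$ onto itself with $Tx_{2n-1}=x_{2n}$ for all $n$.*

Every subsymmetric sequence is equivalent to a sequence of the kind in (2). Normalizing $(v_k)$ changes each spreading model only by a scalar factor.

**Theorem B.** *There is a reflexive Banach space with an unconditional basis that has property (2), with both constants replaced by $180$.*

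### Previous work

Odell and Schlumprecht [OS] constructed a space in which every unconditional basis is block finitely representable in every block subspace. Theorem A is due to Argyros and Motakis [AM2], with the constant $146$. Their proof uses all the Schreier families $\mathcal S_n$, special convex combinations, domination by Tsirelson's space, two kinds of averages with their indices, and a Ramsey analysis of the branches of a coding tree. It also imports a series of estimates from [AM1].

They later found a simpler method for constructing HI spaces [AM3], but the reflexive spaces there are designed around $c_0$ and $\ell_1$ spreading models. I know of no proof of Theorem A other than [AM2]. Theorem B answers Problem 1 of [AM2], and I know of no earlier solution.

### What is new

We prove the existence theorem with a different and simpler space, and we need none of the tools just listed. There are three changes.

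- A functional of weight $m$ is $1/m$ times a sum of at most $m^2$ averages, and *every* integer $m\ge2$ is a weight. This gives a square-root estimate for arbitrary block vectors (Lemma 3).
- A short dichotomy (Proposition 6) finds $c_0$-like sums in every block subspace. It replaces the Ramsey analysis. It uses no conditional structure, which is why Theorem B follows.
- The minimality of the norming set enters the upper estimates through one inequality, Lemma 2(b). No estimate needs an induction over the norming set.

Several ideas are borrowed. Growing averages come from [OS], in the form used in [AM1]. Coding and square-root normalization go back to Maurey and Rosenthal [MR], and their coding was first used for HI spaces by Gowers and Maurey [GM]. From [AM2] we take the paired special functionals with Pełczyński coefficients, the route from $c_0$-like sums through exact vectors to a coded sequence, and the operator $I-S$, which builds on [FS]. We do not treat the supplementary results of [AM2] on strictly singular operators.

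Besides the universal basis, we use three classical facts (see [LT] and [BS]).

- **(F1)** A space with a shrinking and boundedly complete basis is reflexive.
- **(F2)** If $Y$ is an infinite-dimensional closed subspace of a space with a basis and $\varepsilon>0$, there are a block subspace $Y_0$ and a linear map $J:Y_0\to Y$ with $\|Jx-x\|\le\varepsilon\|x\|$.
- **(F3)** Every bounded sequence has a subsequence generating a spreading model.

## 2. The space

Elements of $c_{00}$ serve as both vectors and functionals, and $(e_i)$ denotes the unit vectors. For $x\ne0$, we write $\min x$ and $\max x$ for the least and greatest elements of its **support**, and $\operatorname{ran}x=[\min x,\max x]$. We write $x<y$ if $\max x<\min y$. Two vectors *meet* if their ranges intersect. The restriction of $x$ to $E\subset\mathbb N$ is $Ex$. A vector is *far out* if $\min x$ is large.

**Coding.** Let $L=\{2^{4^j}:j\ge1\}$ and $\omega(p,m)=\min\{p/m,m/p\}$. Comparison with geometric series gives, for all $N,p\ge1$,

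$$\sum_{m\in L,\ m\ge N}\frac1m\le\frac2N,\qquad\sum_{m\in L}\omega(p,m)\le4,\qquad\sum_{m,m'\in L,\ m\ne m'}\omega(m,m')\le\frac1{10}.\tag{2.1}$$

Fix an injection $\sigma$ into $L$ from the countable set of finite sequences $f_1<\dots<f_q$ of rational vectors, including the empty sequence. Choose it so that $\sigma(f_1,\dots,f_q)>\max f_q$.

**Coefficients.** Let $\Lambda$ be the set of rational $\lambda\in c_{00}$ with Schreier support such that $\|\lambda\|_\infty\le1$ and

$$\Big|\sum_{k\ge1}(\lambda_{2k}-\lambda_{2k+1})b_k\Big|\le\|b\|_u\qquad(b\in c_{00}).\tag{2.2}$$

If $F$ is Schreier, so is $\{2k,2k+1:k\in F\}$. Hence

$$\sum_{k\in F}\pm(e_{2k}+e_{2k+1})\in\Lambda\qquad\text{for all Schreier }F\text{ and all signs.}\tag{2.3}$$

**The norming set.** From a set $W$ of rational vectors we form the following objects.

- An *average of size $s$* is $a=\frac1s(g_1+\dots+g_d)$, where $g_1<\dots<g_d$ lie in $W$ and $d\le s$. Averages $a_1<a_2<\cdots$ are *growing* if the size of $a_{i+1}$ exceeds $\max a_i$ for each $i$.
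- A *functional of weight $m$*, for an integer $m\ge2$, is
$$f=\frac1m(a_1+\dots+a_d),$$
where $a_1<\dots<a_d$ are growing averages and $d\le m^2$. The *sizes of $f$* are the sizes of the $a_i$.
- A sequence $f_1<f_2<\cdots$ is *special* if each $f_q$ has weight $\sigma(f_1,\dots,f_{q-1})$. A *special functional* is
$$h=E\sum_{q\le d}\lambda_qf_q,$$
where $(f_q)_{q\le d}$ is special, $\lambda\in\Lambda$ is supported in $[1,d]$, and $E$ is an interval. Its *terms* are the nonzero vectors $\lambda_qEf_q$. The weight of such a term means the weight of $f_q$. These weights are distinct elements of $L$.

Let $W$ be the smallest set containing $0$, all $\pm e_i$, and all weighted and special functionals formed from its own elements. Each functional is considered together with a chosen representation. Define

$$\|x\|=\sup_{f\in W}f(x),$$

and let $X$ be the completion of $c_{00}$.

By construction, $W$ is symmetric and closed under restriction to intervals, and its elements have coordinates in $[-1,1]$. So $(e_i)$ is a normalized bimonotone basis. Averages have dual norm at most $1$.

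A weighted functional stays weighted if we restrict it to an interval, delete some of its averages, or delete summands inside them. Its weight and the sizes of the surviving averages do not change.

We use four families of seminorms:

$$\begin{aligned}
\alpha_N(x)&=\sup\{|a(x)|:a\text{ is an average of size}\ge N\},\\
\|x\|_{m,N}&=\sup\{|f(x)|:f\text{ has weight }m\text{ and all its sizes are}\ge N\},\\
\rho_N(x)&=\sup_{m\ge2}\|x\|_{m,N},\\
\tau_N(x)&=\sup\{|h(x)|:h\text{ is special and all its terms have weight}\ge N\}.
\end{aligned}$$

They are at most $\|x\|$ and nonincreasing in $N$. Clearly $\|x\|_{m,N}\le m\,\alpha_N(x)$. We abbreviate

$$\rho(x)=\rho_{\min x}(x),\qquad\tau(x)=\tau_{\min x}(x).$$

## 3. Four estimates

**Lemma 1.**

(a) *If $x_1<\dots<x_n$, then $\alpha_n(x_1+\dots+x_n)\ge\frac1n\sum\|x_k\|$.*

(b) *Let $(y_k)$ be a block sequence with $\alpha_k(y_k)>\delta>0$ for all $k$. After passing to a subsequence, the following holds. For every $m\ge2$ and every set $F$ of $m^2$ indices, some $f$ of weight $m$, supported in $\bigcup_{k\in F}\operatorname{ran}y_k$, satisfies $f\big(\frac1m\sum_{k\in F}y_k\big)>\delta$.*

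*Proof.* (a) Average functionals $g_k\in W$ that almost norm $x_k$ and are supported in $\operatorname{ran}x_k$.

(b) Choose averages $a_k$ of size at least $k$, supported in $\operatorname{ran}y_k$, with $a_k(y_k)>\delta$. Pass to a subsequence along which they are growing, and take $f=\frac1m\sum_{k\in F}a_k$. ∎

**Lemma 2.** *Let $0\ne x\in c_{00}$.*

(a) *We have $\|x\|_{m,N}\le\alpha_N(x)/m+\|x\|_{m,\min x}$. In particular, $|f(x)|\le\|x\|/m+\rho(x)$ for every $f$ of weight $m$.*

(b) *We have $\|x\|\le\max\{\|x\|_\infty,\ 2\rho(x)+2\tau(x)\}$.*

(c) *A special functional $h$ with $h(x)\ne0$ has at most $\max x$ terms.*

*Proof.* (a) In $f=\frac1m\sum a_i$, discard the averages with $\max a_i<\min x$. The first remaining one contributes at most $\alpha_N(x)/m$. All later ones have size greater than $\min x$.

(b) In a special functional $h=E\sum\lambda_qf_q$, discard the indices with $\max f_q<\min x$. By (a), the first remaining index contributes at most $\|x\|/2+\rho(x)$. The later terms form an interval restriction of $h$, and their weights exceed $\min x$ by the choice of $\sigma$. Thus

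$$|h(x)|\le\|x\|/2+\rho(x)+\tau(x).$$

Weighted functionals satisfy the same bound by (a). Every other nonzero element of $W$ is some $\pm e_i$. Take the supremum over $W$ and rearrange.

(c) Some $q\in\operatorname{supp}\lambda$ has $\min f_q\le\max x$. Since $\operatorname{supp}\lambda$ is Schreier, $|\operatorname{supp}\lambda|\le q\le\min f_q$. ∎

For $x_1<\dots<x_n$ define

$$K(x_1,\dots,x_n)=\max_I\ |I|^{-1/2}\Big\|\sum_{k\in I}x_k\Big\|,$$

where $I$ runs over the nonempty subintervals of $[1,n]$. If $I$ attains the maximum, we call $\sum_{k\in I}x_k$ an *extremal sum*. Its summands have the same constant $K$ as the whole sequence.

**Lemma 3.** *Let $x_1<\dots<x_n$ have norm at most $M$. Put $x=\sum x_k$ and $K=K(x_1,\dots,x_n)$. Then*

$$\|x\|_{m,N}\le K\sqrt{2n/N}+M\min\{m,3\sqrt n\}.$$

*Proof.* Let $f=\frac1m\sum a_i$ have weight $m$ and sizes $s_i\ge N$. Expanding the averages gives $f=\sum_lc_lg_l$, with successive $g_l\in W$ and

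$$\sum_lc_l^2\le\sum_i\frac{s_i}{(ms_i)^2}\le\frac1N.$$

Let $n_l$ be the number of vectors $x_k$ that $g_l$ meets. For each $k$, at most one $g_l$ meets both $x_k$ and $x_{k+1}$. Hence $\sum_{n_l\ge2}n_l\le2n$. By Cauchy–Schwarz, the $g_l$ with $n_l\ge2$ contribute at most

$$\sum_{n_l\ge2}c_lK\sqrt{n_l}\le K\sqrt{2n/N}.$$

Delete these $g_l$, leaving $f'=\frac1m\sum a_i'$. Each remaining $g_l$ meets at most one $x_k$, so $|a_i'(x)|\le M$ and $|f'(x)|\le Mm$.

It remains to show that $|f'(x)|\le3M\sqrt n$ when $m\ge\sqrt n$. Fewer than $n$ of the $a_i'$ meet two or more of the $x_k$. They contribute at most $Mn/m\le M\sqrt n$.

Let $d_k$ be the number of $a_i'$ that meet $x_k$ alone. If $d_k\ge1$, their sum is $p$ times a functional of weight $p=\max\{2,\lceil\sqrt{d_k}\,\rceil\}\le2\sqrt{d_k}$. Since $\sum d_k\le m^2$, all these averages together contribute at most

$$\frac{2M}m\sum_{k\le n}\sqrt{d_k}\le2M\sqrt n.\qquad∎$$

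**Lemma 4.** *Let $(x_k)$ be a block sequence with $\|x_k\|\le M$ and $\rho(x_k)\to0$. After passing to a subsequence,*

$$\tau\Big(\sum_{k\in F}x_k\Big)\le M+\frac1{10}\qquad\text{for every nonempty Schreier set }F.$$

*Proof.* Pass to a subsequence with $\min x_k\ge40Mk$ and $\sum_{k\ge2}\rho(x_k)\max x_{k-1}\le1/20$. Put $N=\min x_{\min F}$, so that $N\ge40M|F|$.

Let $h$ be special with all terms of weight at least $N$. We may assume there is a first $j\in F$ with $h(x_j)\ne0$. By Lemma 2(c), $h$ has at most $\max x_j$ terms. Applying Lemma 2(a) to each term and using (2.1), we get

$$|h(x_k)|\le2M/N+\rho(x_k)\max x_{k-1}\qquad(k>j).$$

These bounds sum to at most $1/10$ over $k\in F$ with $k>j$, while $|h(x_j)|\le M$. ∎

## 4. Flat sequences

Call a block sequence $(x_k)$ in the unit ball *flat* if

$$\lim_{N\to\infty}\limsup_{k\to\infty}\rho_N(x_k)=0.$$

**Lemma 5.** *Every flat sequence has a subsequence $(x_k)$ such that, for each fixed $s$, the sums $y=x_{k+1}+\dots+x_{k+s}$ satisfy $\rho(y)\to0$ as $k\to\infty$, and $\|y\|\le2.4$ for large $k$.*

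*Proof.* For every $N$ we have $\limsup_k\rho(y)\le s\limsup_k\rho_N(x_k)$. So $\rho(y)\to0$, whichever subsequence we use. The case $s=1$ lets us pass to the subsequence given by Lemma 4 with $M=1$. Lemma 2(b) then gives $\|y\|\le2\rho(y)+2.2$ for $k\ge s$. ∎

**Proposition 6.** *Every block subspace $Y$ contains a normalized flat sequence.*

*Proof.* Consider the nonincreasing sequence

$$\eta_N=\sup\{\alpha_N(x):x\in Y,\ \|x\|=1,\ \min x\ge N\}.$$

**Case 1: $\eta_N\to0$.** Fix $n$. We choose normalized $x_1<\dots<x_n$ in $Y$, as far out as we wish. Write $N_k=\min x_k$, $R_k=\|x_1+\dots+x_k\|_{\ell_1}$ and $R_0=0$. Choosing the vectors successively, we arrange that

$$N_1\ge n,\qquad\eta_{N_1}\le1/n,\qquad R_{k-1}\eta_{N_k}\le1/n.$$

We claim that $x=\sum x_k$ has $\rho(x)\le4$. Let $f$ have weight $m$ and sizes at least $N_1$. Let $j\le n$ be the largest index with $R_{j-1}\le m$. Since $\|f\|_\infty\le1/m$, we have $|f(x_1+\dots+x_{j-1})|\le1$. Also $|f(x_j)|\le1$. For $k>j$ we have $m<R_{k-1}$, so Lemma 2(a) gives

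$$|f(x_k)|\le\alpha_{N_1}(x_k)+m\,\alpha_{N_k}(x_k)\le\eta_{N_1}+R_{k-1}\eta_{N_k}\le2/n.$$

This proves the claim.

By Lemma 2(a) again, $\rho_N(x)\le\eta_N\|x\|+4$ for $N\le n$. By Lemma 1(a), $1\le\alpha_n(x)\le\eta_n\|x\|$. So $y_n=x/\|x\|$ satisfies

$$\rho_N(y_n)\le\eta_N+4\eta_n\qquad(N\le n).$$

Choosing $y_1<y_2<\cdots$ gives a flat sequence.

**Case 2: $\eta_N>\delta>0$ for all $N$.** Then $Y$ contains a normalized block sequence $(y_k)$ with $\alpha_k(y_k)>\delta$. We claim that $K$ is unbounded on the finite block sequences in the unit ball of $Y$ supported beyond any given point.

Suppose instead that $K\le K_0$ beyond some point. Apply Lemma 1(b) and consider the vectors $z=\frac1{K_0m}\sum_{k\in F}y_k$ with $|F|=m^2$. For every $m$ we obtain, arbitrarily far out, a vector $z\in Y$ and a functional $f$ of weight $m$ with

$$\|z\|\le1,\qquad f(z)>\delta/K_0,\qquad\operatorname{ran}f\subset\operatorname{ran}z.$$

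Choose successive such pairs $(z_q,f_q)$, with $f_q$ of weight $\sigma(f_1,\dots,f_{q-1})$. By (2.3), $\sum_{q=2n}^{4n-1}f_q\in W$. Therefore

$$2n\,\delta/K_0\le\Big\|\sum_{q=2n}^{4n-1}z_q\Big\|\le K_0\sqrt{2n}.$$

This fails for large $n$, which proves the claim.

If $x$ is an extremal sum of $n$ vectors from the unit ball, then $\|x\|=K\sqrt n$. Lemma 3 gives

$$\rho_N(x/\|x\|)\le\sqrt{2/N}+3/K.$$

By the claim, $Y$ contains successive extremal sums with $K\to\infty$. Their normalizations form a flat sequence. ∎

**Proposition 7.** *$X$ is reflexive.*

*Proof.* Suppose the basis is not shrinking. Then there are $x^*\in X^*$, $\delta>0$ and a normalized block sequence $(x_k)$ with $x^*(x_k)\ge\delta$. Take successive vectors $y_n$, where $y_n$ is the arithmetic mean of $n$ of the $x_k$. Lemma 3, with the trivial bound $K\le\sqrt n$, gives $\rho_N(y_n)\le\sqrt{2/N}+3/\sqrt n$. So $(y_n)$ is flat. Since $x^*(y_n)\ge\delta$, Lemma 5 gives $s\delta\le2.4\|x^*\|$ for every $s$, which is impossible.

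Next, suppose that $\sum t_ie_i$ diverges. By bimonotonicity, there are $\delta>0$ and a partition of $\mathbb N$ into finite intervals on each of which $t=(t_i)$ has norm greater than $\delta$. Merge these intervals in consecutive groups of $1,2,3,\dots$. By Lemma 1(a), the restrictions $y_k$ of $t$ to the merged intervals satisfy $\alpha_k(y_k)>\delta$. For each $m$, Lemma 1(b) gives $f\in W$ with $f(t)>m\delta$. So the partial sums are unbounded. Hence the basis is boundedly complete, and (F1) applies. ∎

## 5. Exact vectors and coded sequences

We first find vectors that are normed by one prescribed weight and are almost invisible to very different large weights.

**Proposition 8.** *Let $Y$ be a block subspace, $m\ge2$ and $\varepsilon>0$. There are $z\in Y$, arbitrarily far out, and $f$ of weight $m$ such that $\operatorname{ran}f\subset\operatorname{ran}z$, $f(z)=1$, $\|z\|\le25$, and*

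$$\|z\|_{p,N}\le3\,\omega(p,m)+36/\sqrt N+\varepsilon\qquad(p\ge2,\ N\ge1).\tag{5.1}$$

*Proof.* Take a normalized flat sequence in $Y$ and apply Lemma 5. Let $y_k$ be $5/4$ times a sum of $k$ consecutive terms, taken sufficiently far out. By Lemmas 5 and 1(a), we obtain a block sequence with

$$\|y_k\|\le3,\qquad\alpha_k(y_k)>1,\qquad\rho(y_k)\to0.$$

Pass to a subsequence satisfying Lemma 1(b) with $\delta=1$ and Lemma 4 with $M=3$. Choose an interval $F$ of $m^2$ indices so far out that $F$ is Schreier, $\min y_k\ge10^4$ for $k\in F$, and $\sum_{k\in F}\rho(y_k)\le\varepsilon$. Put

$$z=\frac1m\sum_{k\in F}y_k,\qquad K=K\big((y_k)_{k\in F}\big).$$

Consider an extremal sum of $(y_k)_{k\in F}$, with $n$ summands. Lemmas 2(b), 3 and 4 give

$$K\sqrt n\le2\Big(\frac{K\sqrt{2n}}{100}+9\sqrt n\Big)+6.2.$$

Hence $0.97K\le24.2$, so $\|z\|\le K\le25$.

Lemma 3 now gives $\|z\|_{p,N}\le25\sqrt{2/N}+3p/m$. Lemma 2(a), applied to each $y_k$, gives $\|z\|_{p,N}\le3m/p+\varepsilon$. Together these imply (5.1).

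Finally, Lemma 1(b) provides $f$ of weight $m$ with $\operatorname{ran}f\subset\operatorname{ran}z$ and $f(z)>1$. Replace $z$ by $z/f(z)$. ∎

For $t\in c_{00}$ put

$$|t|_\Lambda=\sup\Big\{\Big|\sum_{k\in I}\lambda_kt_k\Big|:\lambda\in\Lambda,\ I\text{ an interval}\Big\}.$$

**Proposition 9.** *Let $Y_1,Y_2,\dots$ be block subspaces. There are a block sequence $z_k\in Y_k$ with $1\le\|z_k\|\le25$ and a special sequence $(f_k)$ biorthogonal to it such that, for every $t$ with Schreier support,*

$$|t|_\Lambda\le\Big\|\sum t_kz_k\Big\|\le2|t|_\Lambda+128\|t\|_\infty.$$

*Proof.* At step $k$, set

$$m_k=\sigma(f_1,\dots,f_{k-1}),\qquad\varepsilon_k=\frac{2^{-k}}{10\max z_{k-1}},$$

with the convention $\max z_0=1$. Apply Proposition 8 to $Y_k,m_k,\varepsilon_k$ to obtain $z_k$ and $f_k$, with $\min z_k>\max z_{k-1}$ and $36/\sqrt{\min z_k}\le\varepsilon_k$. Then $(f_k)$ is special and biorthogonal to $(z_k)$. The special functionals formed from it give the lower estimate.

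By Lemma 2(a) and (5.1), every $g$ of weight $p$ satisfies

$$|g(z_k)|\le25/p+3\,\omega(p,m_k)+2\varepsilon_k.\tag{5.2}$$

For the upper estimate, assume $\|t\|_\infty=1$. Put $F=\operatorname{supp}t$, $i=\min F$, $x=\sum t_kz_k$ and $N=\min x$. Since $|F|\le i$,

$$50|F|/N\le36|F|/\sqrt N\le i\varepsilon_i\le1/20.$$

Summing (5.1) over $F$ and using (2.1), we get

$$\rho(x)\le12+\tfrac1{20}+\tfrac1{10}\le13.$$

To estimate $\tau(x)$, let $h=E\sum\lambda_qg_q$ be special, with $h(x)\ne0$ and all terms of weight at least $N$. Let $Q$ be the set of indices of its terms, and let $p_q=\sigma(g_1,\dots,g_{q-1})$. Let $j$ be the first element of $F$ with $h(z_j)\ne0$. Then $|Q|\le\max z_j$ by Lemma 2(c), and

$$h(x)=t_jh(z_j)+\sum_{k\in F,\ k>j}\ \sum_{q\in Q}\lambda_qt_k\,(Eg_q)(z_k).$$

The first summand has modulus at most $25$. We split the pairs $(q,k)$ in the double sum into two classes.

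*Pairs with $p_q\ne m_k$.* By (5.2) and (2.1), these contribute at most

$$\frac{50|F|}N+\frac3{10}+\sum_{k>j}2\varepsilon_k\max z_{k-1}\le1.$$

*Pairs with $p_q=m_k$.* Injectivity of $\sigma$ forces $q=k$ and $(g_1,\dots,g_{k-1})=(f_1,\dots,f_{k-1})$. If such pairs exist, let $(n,n)$ be the last one. It contributes at most $25$.

For $j<k<n$ we have $p_k=m_k$ and $z_j<f_k=g_k<g_n$. The interval $E$ contains a point of $\operatorname{supp}z_j$ and a point of $\operatorname{supp}g_n$, so $Eg_k=f_k$. The remaining pairs of this class therefore contribute exactly $\sum_{j<k<n}\lambda_kt_k$.

Thus $\tau(x)\le|t|_\Lambda+51$. Since $\|x\|_\infty\le25$, Lemma 2(b) gives $\|x\|\le2|t|_\Lambda+128$. ∎

## 6. Proof of Theorem A

Reflexivity is Proposition 7. Given block subspaces $Y,Z$, apply Proposition 9 with $Y_k=Y$ for even $k$ and $Y_k=Z$ for odd $k$. Put $v_k=z_{2k}-z_{2k+1}$.

**Spreading models.** Let $b$ have Schreier support. Then so does $t=\sum b_k(e_{2k}-e_{2k+1})$, and we claim that

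$$\|b\|_u\le|t|_\Lambda\le3\|b\|_u.$$

For the upper bound, an interval splits at most two of the pairs $\{2k,2k+1\}$. Each split pair contributes at most $\|b\|_\infty\le\|b\|_u$. The whole pairs together contribute at most $\|b\|_u$, by (2.2) and suppression unconditionality.

For the lower bound, $\|b\|_u$ is the supremum of $\sum\mu_kb_k$ over rational $\mu$ supported in $\operatorname{supp}b$ and of dual norm at most $1$. For each such $\mu$ we have $\sum\mu_ke_{2k}\in\Lambda$.

Proposition 9 now gives

$$\|b\|_u\le\Big\|\sum b_kv_k\Big\|\le134\,\|b\|_u\qquad(\operatorname{supp}b\text{ Schreier}).\tag{6.1}$$

The sequence $(v_k)$ is seminormalized. It is weakly null because the basis is shrinking. Given any infinite-dimensional closed subspace, take $Y=Z=Y_0$ and $J$ as in (F2). For small $\varepsilon$, the vectors $Jv_k/(1-\varepsilon)$ are weakly null and satisfy the inequality in Theorem A(2).

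Now let $(w_n)$ be normalized, spreading and suppression unconditional. Choose a subsequence of $(u_k)$ that is $(1+\varepsilon)$-equivalent to it, and apply (F3) along the same indices. Every set of $n$ sufficiently large indices is Schreier. So, for small $\varepsilon$, the resulting spreading model is $136$-equivalent to $(w_n)$. This proves (2).

**Hereditary indecomposability.** Return to arbitrary block subspaces $Y,Z$. By universality, choose $k_1<k_2<\cdots$ with $\|\sum b_nu_{k_n}\|_u\le2\max|b_n|$. Put

$$x_{2n-1}=z_{2k_n}\in Y,\qquad x_{2n}=z_{2k_n+1}\in Z,\qquad\varphi_n=f_{2k_n}+f_{2k_n+1}.$$

By (6.1) and (2.3), for every Schreier set $F$ and all signs,

$$\Big\|\sum_{n\in F}\pm v_{k_n}\Big\|\le268,\qquad\Big\|\sum_{n\in F}\pm\varphi_n\Big\|_{X^*}\le1.\tag{6.2}$$

Hence $y=\sum_{n\in F}x_{2n-1}\in Y$ and $z=\sum_{n\in F}x_{2n}\in Z$ satisfy

$$\|y-z\|\le268,\qquad\|y+z\|\ge2|F|.$$

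So the ratio $\|y-z\|/\|y+z\|$ can be made arbitrarily small. By (F2), the same holds for any two infinite-dimensional closed subspaces, which therefore cannot form a topological direct sum. This proves (1).

**The automorphism.** Suppose that scalars $c_n$ satisfy $\sum_{n\in F}|c_n|\le1$ for every Schreier $F$. Among any $r$ indices, the largest $\lceil r/2\rceil$ form a Schreier set. So the $r$-th largest of the $|c_n|$ is at most $2/r$, and $\|(c_n)\|_{\ell_2}\le3$.

By (6.2), this applies to $c_n=\varphi_n(x)$ when $\|x\|\le1$, and to $c_n=x^*(v_{k_n})/268$ when $\|x^*\|\le1$. Therefore both of the following operators are bounded, the second by duality:

$$A:X\to\ell_2,\quad Ax=(\varphi_n(x))_n,\qquad\qquad B:\ell_2\to X,\quad Bc=\sum_nc_nv_{k_n}.$$

Biorthogonality gives $AB=0$, so $S=BA$ satisfies $S^2=0$. Thus $T=I-S$ is invertible, with inverse $I+S$, and

$$Tx_{2n-1}=x_{2n-1}-v_{k_n}=x_{2n}.$$

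This proves (3). ∎

**Remark.** The proof also gives sequential minimality in the form stated in [AM2]. Fix in $Y$ a block sequence that contains, for every $m$ and every $\varepsilon=1/j$, infinitely many vectors as in Proposition 8. All the $z_{2k}$ can be taken from this one sequence, whatever $Z$ is. By the last step and (F2), every infinite-dimensional closed subspace of $X$ contains a sequence equivalent to one of its subsequences.

## 7. Proof of Theorem B

Make two changes in Section 2.

- In special functionals, allow $E$ to be any subset of $\mathbb N$.
- Replace (2.2) by the condition $|\sum\lambda_kb_k|\le\|b\|_u$ for all $b\in c_{00}$.

Now $W$ is closed under all restrictions, so the basis is suppression unconditional. Also $|t|_\Lambda=\|t\|_u$ whenever $t$ has Schreier support. Only two steps in Sections 3–5 are affected.

First, Case 2 of Proposition 6 used (2.3). A subsequence of $(u_k)$ is almost isometrically equivalent to the basis of $\ell_1$. So the new $\Lambda$ contains $\frac12\sum_{q\in F}e_q$ for every Schreier set $F$ of indices of that subsequence. This gives $|F|\delta/(2K_0)\le K_0\sqrt{|F|}$ for arbitrarily large $F$, which is again a contradiction.

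Second, Proposition 9 used that $E$ is an interval to evaluate the pairs with $p_q=m_k$. These pairs still have $q=k$. Their total contribution is therefore $\sum\lambda_k\theta_kt_k$ for some scalars with $|\theta_k|\le25$. A suppression unconditional basis is $2$-unconditional, so this sum has modulus at most $50\|t\|_u$.

With $\|t\|_\infty=1$ we now have $\rho(x)\le13$ and $\tau(x)\le26+50\|t\|_u$. Lemma 2(b) and the unchanged lower estimate give

$$\|t\|_u\le\Big\|\sum t_kz_k\Big\|\le178\,\|t\|_u\qquad(\operatorname{supp}t\text{ Schreier}).$$

The space is reflexive by Proposition 7. The argument following (6.1), applied to $(z_k)$, completes the proof. ∎
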